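\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\BlockDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\Kthree}{\mathrm{K3}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{nquestion}{Question}
\theoremstyle{remark}
\newtheorem*{nex}{Example}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[A note on lens spaces and pseudoisotopy]{A note on lens spaces and pseudoisotopy\\ of diffeomorphisms of $4$-manifolds}
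\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down diffeomorphisms of $S^1\times L(n,q)$ that are homotopic to the identity but have infinite order up to topological pseudoisotopy, and transplant them into $Y\sharp(S^2\times S^2)$ for any orientable $4$-manifold $Y$ with suitable torsion in its fundamental group. For closed $Y$ with finite fundamental group, this determines the group of homotopically trivial smooth pseudoisotopy classes of $Y\sharp(S^2\times S^2)$ up to a finite $2$-group, and completely if the order is odd.
\end{abstract}

\maketitle

A \emph{pseudoisotopy} between diffeomorphisms $\varphi_0$ and $\varphi_1$ of a compact smooth manifold $X$ is a diffeomorphism of $X\times I$ that is $\varphi_0$ on one end and $\varphi_1$ on the other. A \emph{topological} pseudoisotopy is only required to be a homeomorphism. Throughout, self-maps, homotopies, and pseudoisotopies fix $\partial X$. This note is about the group
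\[K(X)\coloneqq\ker\big(\pi_0\BlockDiff_\partial(X)\to\pi_0\hAut_\partial(X)\big)\]
of pseudoisotopy classes of diffeomorphisms that are homotopic to the identity.

\medskip

\noindent For connected closed orientable $4$-manifolds, $K(X)$ is trivial when $\pi_1(X)$ is trivial \cite[Theorem 1]{Kreck} or free \cite[Theorem B]{KK}. That it can be nontrivial was shown by Krannich and Kupers \cite[Theorem A]{KK}. Their manifolds have the form $Y\sharp^g(S^2\times S^2)$ where $Y$ is stably parallelisable, $3\cdot\oH_1(Y)[\tfrac12]\neq0$, and $L_5^s(\bfZ[\pi_1(Y)])=0$. The diffeomorphisms come out of the stable $s$-cobordism theorem, so they are not explicit and no bound on $g$ is obtained. The later examples of Orson, Powell, and Randal-Williams \cite[Theorem A]{OPRW} share both features.

\begin{nquestion}How many summands $S^2\times S^2$ does one need, and how large is $K(X)$?\end{nquestion}

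We begin with examples that need no such summand and are given by a formula. Let $L(n,q)$ be the quotient of $S^3\subset\bfC^2$ by the action of $\bfZ/n$ generated by $(w_1,w_2)\mapsto(\zeta w_1,\zeta^qw_2)$, where $\zeta=e^{2\pi i/n}$ and $q$ is prime to $n$.

\begin{bigthm}\label{thm:explicit}
For $n\ge3$, the diffeomorphism
\[S^1\times L(n,q)\longrightarrow S^1\times L(n,q),\qquad(z,[w_1,w_2])\longmapsto(z,[w_1,z^{2n}w_2])\]
is homotopic to the identity, but none of its nonzero powers is topologically pseudoisotopic to the identity.
\end{bigthm}

Our main result is that, once suitably corrected, these diffeomorphisms can be transplanted into an arbitrary orientable $4$-manifold at the cost of a single summand. There is no further condition on the tangent bundle, and none on $L$-groups.

\begin{bigthm}\label{thm:one}
Let $Y$ be a connected compact orientable smooth $4$-manifold. Suppose that $\gamma_1,\ldots,\gamma_r\in\pi_1(Y)$ have finite order and that the $2r$ elements $\gamma_j^{\pm1}$ are pairwise nonconjugate in some finite quotient of $\pi_1(Y)$. Then there is a homomorphism
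\[K\big(Y\sharp(S^2\times S^2)\big)\longrightarrow\bfR^r\]
which depends only on the topological pseudoisotopy class and whose image spans $\bfR^r$.
\end{bigthm}

So as soon as one can take $r\ge1$, there is a diffeomorphism of $Y\sharp(S^2\times S^2)$ that is homotopic to the identity and has infinite order up to topological pseudoisotopy. This applies whenever $\pi_1(Y)$ is finite and has an element that is not conjugate to its inverse. In particular, $g=1$ suffices for all the manifolds with finite fundamental group in \cite[Theorem A]{KK}.

\begin{nex}
For a fixed $Y$ the number $r$ can be unbounded, in which case $K(Y\sharp(S^2\times S^2))$ is not finitely generated. This happens if
\[\pi_1(Y)=\langle a,b,c\mid a^7=[b,c]=[a,bab^{-1}]=1,\ cac^{-1}=a\cdot bab^{-1}\rangle.\]
Indeed, the normal closure of $a$ is abelian \cite{Baumslag}, so it has exponent $7$. For $k$ a power of $7$, let $a$, $b$, $c$ act on $R=\mathbf{F}_7[u]/(u^k)$ by adding $1$, multiplying by $1+u$, and multiplying by $2+u$. This gives a quotient $R\rtimes U$ with $|U|$ dividing $3k^2$, and the normal closure of $a$ maps onto $R$. The quotient has odd order, so only its unit is conjugate to its inverse, and one can take $r\ge(7^k-1)/6k^2$.
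\end{nex}

For finite fundamental groups, Theorem \ref{thm:one} is sharp. Given a finite group $G$, write $r(G)$ for the number of unordered pairs $\{c,c^{-1}\}$ of conjugacy classes with $c\neq c^{-1}$. Write $\Sigma_n$ for the result of surgery on $S^1\times S^3$ along a circle representing $n\ge1$ times a generator, framed so that a spin structure extends.

\begin{bigthm}\label{thm:finite}
Let $X$ be either $\Sigma_n$, or $Y\sharp(S^2\times S^2)$ for a connected closed orientable smooth $4$-manifold $Y$ with finite fundamental group. Then the $\rho$-invariant of the mapping torus induces a surjection
\[K(X)\longrightarrow\bfZ^{r(\pi_1(X))}\]
whose kernel is a finite $2$-group. If $\pi_1(X)$ has odd order, it is an isomorphism.
\end{bigthm}

\begin{nex}
The manifold singled out as the simplest example in \cite{KK} is $\Sigma_5$. It needs no stabilisation at all: $K(\Sigma_5)\cong\bfZ^2$. Theorem \ref{thm:finite} also gives $K(\Sigma_3)\cong\bfZ$, and shows that $K(Y\sharp(S^2\times S^2))$ is infinite if $\pi_1(Y)$ is $\bfZ/4$ or the simple group of order $168$. These three groups fail the condition on $\oH_1$ in \cite{KK}.
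\end{nex}

\begin{nrem}
We do not know whether the last summand can be omitted for every $Y$. Nor do we determine the finite $2$-group in Theorem \ref{thm:finite}, or decide whether further summands enlarge the lattice of $\rho$-invariants (they do not increase its rank). The remark at the end of this note treats some more fundamental groups, without a bound on $g$.
\end{nrem}

\begin{nrem}
The upper bound in Theorem \ref{thm:finite} is classical surgery theory. For groups of odd order it is close to Hambleton and Kreck's calculation of the group of self-$h$-cobordisms \cite{HK}, and for any finite group the topological $s$-cobordism theorem \cite{FQ} provides \emph{homeomorphisms} that attain it. The point here is to find diffeomorphisms. Galvin \cite{Galvin} has constructed homeomorphisms of once-stabilised $4$-manifolds that are homotopic but not pseudoisotopic to the identity, but these are detected by not being pseudoisotopic to any diffeomorphism. Cha \cite{Cha} studies the two neighbouring groups, of mapping classes that are pseudoisotopically trivial and of homologically trivial ones modulo homotopy. For diffeomorphisms of high-dimensional lens spaces see \cite{HJ}, and for twists along $3$-manifolds with a circle action in the context of smooth isotopy see e.g.\ \cite{KMT}.
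\end{nrem}

\subsection*{Proof of Theorem \ref{thm:explicit}}
Let $X$ be a connected compact oriented smooth $4$-manifold with a homomorphism from $\pi_1(X)$ to a finite group $G$. All three theorems use the dashed homomorphism in the diagram
\begin{equation}\label{equ:diagram}
\begin{tikzcd}[row sep=0.6cm,column sep=0.7cm]
\pi_0\hAut_\partial(X\times I)\arrow[r]&S^{\triv}(X)\arrow[r]\arrow[d,hook]&K(X)\arrow[r]\arrow[d,dashed,"\rho"]&1\\
&S(X)\arrow[r,"\rho"]&R^-(G),&
\end{tikzcd}
\end{equation}
which is made up as follows.
\begin{enumerate}[leftmargin=0.8cm,label=(\Roman*)]
\item $S(X)$ is the simple structure set of $X\times I$ relative to its boundary \cite[Chapter 10]{Wall}. It consists of classes of simple homotopy equivalences $h\colon W\to X\times I$ that are diffeomorphisms on the boundary, and is a group under stacking. The subgroup $S^\triv(X)$ consists of those for which the cobordism $W$ is a product. Comparing the two ends gives the map to $K(X)$, and the top row is exact; see \cite[Proof of Theorem A]{KK}. The same holds in the topological category.

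\item $R^-(G)$ is the real vector space of class functions $u\colon G\to i\bfR$ with $u(g^{-1})=-u(g)$. It has dimension $r(G)$. A homomorphism $\alpha\colon G'\to G$ induces a map $\alpha_*$ on class functions, given on characters by $V\mapsto\bfC[G]\otimes_{\bfC[G']}V$. It sends the indicator function of the conjugacy class of $g'$ to a positive multiple of that of $\alpha(g')$.

\item Let $Z$ be a compact oriented topological $6$-manifold over $BG$, with $G$-cover $\widetilde Z$. Then $i$ times the intersection form is a $G$-invariant hermitian form on $\oH_3(\widetilde Z;\bfC)$, possibly degenerate. The characters of its positive and negative parts are complex conjugate, so their difference $\Sign(Z)$ lies in $R^-(G)$. The oriented topological bordism groups of $BG$ are torsion in degrees $5$ and $6$. So if $M$ is a closed oriented topological $5$-manifold over $BG$, then $kM=\partial Z$ for some $k>0$, and by Novikov additivity $\rho(M)\coloneqq\frac1k\Sign(Z)$ is well defined. This is the \emph{$\rho$-invariant} of \cite[Section 7]{AS} and \cite[Chapters 13B, 14B]{Wall}. It is additive under disjoint union, changes sign with the orientation, and commutes with the maps $\alpha_*$.

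\item Let $h\colon W\to A\coloneqq X\times I$ represent a smooth or topological structure. Choose a closed oriented $5$-manifold $M=C\cup_{\partial A}A$ over $BG$, for instance the double of $A$. Put $M_h\coloneqq C\cup_{h|_{\partial W}}W$, which maps to $M$ and hence to $BG$, and set $\rho(h)\coloneqq\rho(M_h)-\rho(M)$.
\end{enumerate}

\noindent We need four properties of this invariant. Additivity is known in greater generality \cite{CM}, but here there is a short direct proof.
\begin{enumerate}[leftmargin=0.8cm,label=(\alph*),series=facts]
\item\label{fact:independent} \emph{The class function $\rho(h)$ does not depend on $M$.} Let $M'=C'\cup_{\partial A}A$ be another choice. Form a $6$-manifold $V_h$ from $\partial A\times D^2$ by attaching $W\times I$, $C\times I$, $A\times I$, and $C'\times I$ along the products of $\partial A$ with four disjoint arcs in $\partial D^2$, in this cyclic order. Reading off its boundary, we get
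\[\Sign(V_h)=\rho(M_h)-\rho(M)+\rho(M')-\rho(M'_h).\]
The map $h$ induces an oriented homotopy equivalence of pairs $(V_h,\partial V_h)\to(V_\id,\partial V_\id)$ over $BG$. Thus $\Sign(V_h)=\Sign(V_\id)$, and this vanishes by the same formula.

\item\label{fact:hom} \emph{The map $\rho$ is a homomorphism on $S(X)$, descends to $K(X)$, and there depends only on the topological pseudoisotopy class.} It suffices to argue in the topological category. If $h\cup h'$ is obtained by stacking, then $M_{h\cup h'}=(M_h)_{h'}$, so additivity follows from \ref{fact:independent}. It remains to see that $\rho(h)=0$ for $h\in\pi_0\hAut_\partial(A)$. In this case $M_h$ is the manifold $M$, with its map to $BG$ changed on $A$ by precomposition with $h$. There are only finitely many homotopy classes of maps $A\to BG$ relative to $\partial A$, so some power $h^k$ with $k>0$ causes no change. Hence $k\rho(h)=\rho(h^k)=0$.

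\item\label{fact:local} \emph{If $X\subset X'$ is a codimension $0$ submanifold, with the induced orientation and map to $BG$, then extension by the identity $K(X)\to K(X')$ preserves $\rho$.} This follows from \ref{fact:independent} by using the same $M$ for both. Note also that for closed $X$ we can take $M=X\times S^1$. It bounds $X\times D^2$, whose cover has trivial intersection form, so in this case $\rho$ is the $\rho$-invariant of the mapping torus.

\item\label{fact:signature} Suppose that $G=\bfZ/n$ and that the $G$-cover of $M$ bounds a compact oriented smooth $G$-manifold $D$ with $\oH_3(D)=0$. Suppose also that the action is free away from a closed fixed submanifold $F$ whose normal bundle is equivariantly a sum of complex line bundles, with first Chern classes $x_j$. If $g\neq0$ rotates these by the angles $\theta_j$, then the $G$-signature theorem \cite[Theorem 6.12]{AS} gives
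\[\rho(M)(g)=\pm\Big\langle\mathcal L(F)\cdot\prod\nolimits_j\coth\big(x_j+\tfrac{i\theta_j}2\big),[F]\Big\rangle,\]
where $\mathcal L$ is the Hirzebruch class and the sign does not depend on $g$.
\end{enumerate}

Now let the circle act on $L\coloneqq L(n,q)$ by $z\cdot[w_1,w_2]=[w_1,zw_2]$, and consider the twist
\[\tau\colon L\times I\to L\times I,\qquad\tau(y,s)=(e^{2\pi is}\cdot y,s),\]
reparametrised so as to be the identity near the boundary. The action lifts to a loop in the space of $\bfZ/n$-equivariant self-maps of $S^3$. This is the space of sections of the oriented $S^3$-bundle $S^3\times_{\bfZ/n}S^3\to L$, so by obstruction theory the order of its fundamental group divides
\[|\oH^2(L;\pi_3(S^3))|\cdot|\oH^3(L;\pi_4(S^3))|=2n.\]
Hence $\tau^{2n}$ is homotopic to the identity relative to the boundary, so it lies in $K(L\times I)$.

To compute its $\rho$-invariant for $G=\pi_1(L)=\bfZ/n$, we embed $L\times I\times I$ in $M=L\times S^2$. The manifold $M_h$ is then the $L$-bundle over $S^2$ whose clutching function is the action of $z^{\pm2n}$. The fibre surjects on its fundamental group, so the $G$-cover is determined by its restriction to the fibre: it is the sphere bundle of $\underline{\bfC}\oplus E$, for a line bundle $E\to S^2$ of degree $\pm2n$. We apply \ref{fact:signature} to the disc bundle, with $F$ the zero section. Using $\coth(iy)=-i\cot(y)$ and $\coth'(iy)=\sin^{-2}(y)$, and noting that the same calculation with trivial $E$ gives $\rho(M)=0$, we find
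\begin{equation}\label{equ:value}
\rho(\tau^{2n})=\pm2n\cdot u_{n,q},\qquad\text{where}\quad u_{n,q}(k)\coloneqq\frac{i\cot(\pi k/n)}{\sin^2(\pi qk/n)}\quad\text{for }0\neq k\in\bfZ/n
\end{equation}
and $u_{n,q}(0)\coloneqq0$. For $n\ge3$ we have $u_{n,q}(1)\neq0$. The diffeomorphism in Theorem \ref{thm:explicit} is isotopic to the extension of $\tau^{2n}$ by the identity along $L\times I\subset L\times S^1$. The theorem therefore follows from \ref{fact:hom} and \ref{fact:local}, applied to the projection $\pi_1(S^1\times L)\to\bfZ/n$.\qed

\subsection*{Proof of Theorem \ref{thm:one}}
Our plan is to move the twist into a punctured lens space, since these are much easier to embed than closed ones. Write $N(n,q)\coloneqq(L(n,q)\setminus\inte(D^3))\times I$.

An embedded circle in a spin $4$-manifold has two homotopy classes of normal framings, and for exactly one of them the spin structure on the complement extends over the result of the surgery. We call this the \emph{spin surgery}. As homotopic circles in a $4$-manifold are isotopic, it depends only on the homotopy class of the circle. Fix a spin structure on $S^1\times D^3$ and let $Q_n$ be the result of spin surgery on $n\in\bfZ=\pi_1(S^1\times D^3)$, so that $\pi_1(Q_n)=\bfZ/n$. For a divisor $d$ of $n$, let $\iota_d\colon\bfZ/d\to\bfZ/n$ send $1$ to $n/d$. We will prove the following:
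\begin{enumerate}[resume*=facts]
\item\label{fact:puncture} For $n\ge3$, some element of $K(N(n,q))$ has $\rho$-invariant a nonzero multiple of $u_{n,q}$.
\item\label{fact:embed-lens} For every divisor $d\ge3$ of $n$ and every $q$ prime to $d$, there is an embedding $N(d,q)\hookrightarrow Q_n$ that induces $\iota_d$ on fundamental groups.
\item\label{fact:span} The functions $(\iota_d)_*u_{d,q}$, for $d$ and $q$ as in \ref{fact:embed-lens}, span $R^-(\bfZ/n)$.
\item\label{fact:embed-Q} If $\gamma\in\pi_1(Y)$ satisfies $\gamma^m=1$, then there is an embedding $Q_{2m}\hookrightarrow Y\sharp(S^2\times S^2)$ that sends $1\in\pi_1(Q_{2m})$ to $\gamma$.
\end{enumerate}

\noindent These imply the theorem. By \ref{fact:local}, \ref{fact:puncture}, \ref{fact:embed-lens}, and \ref{fact:span},
\begin{equation}\label{equ:Q-spans}
\rho(K(Q_n))\text{ spans }R^-(\bfZ/n)\text{ for every }n.
\end{equation}
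Let $G$ be a finite quotient as in the statement, let $c_j\subset G$ be the conjugacy class of the image of $\gamma_j$, and put $X=Y\sharp(S^2\times S^2)$. Write $\delta$ for indicator functions. The embedding from \ref{fact:embed-Q} for $\gamma_j$ takes $i(\delta_1-\delta_{-1})\in R^-(\bfZ/2m)$ to a nonzero multiple of $i(\delta_{c_j}-\delta_{\smash{c_j^{-1}}})$. By \ref{fact:local} and \eqref{equ:Q-spans}, the latter therefore lies in the span of $\rho(K(X))$. As the $2r$ classes $c_j^{\pm1}$ are distinct, the homomorphism $\varphi\mapsto(i\rho(\varphi)(c_j))_{1\le j\le r}$ has the required properties by \ref{fact:hom}.

\medskip

\noindent\emph{Proof of \ref{fact:puncture}.} Abbreviate $N=N(n,q)$. By \ref{fact:local} and \eqref{equ:value}, it is enough to show that a positive power of $\tau^{2n}$ lies in the image of $K(N)\to K(L\times I)$. Take $D^3\subset L$ to be a small metric ball around the fixed point $[1,0]$ of the circle action. Going twice around the circle restricts to a nullhomotopic loop of rotations of $D^3$. By isotopy extension, $\tau^2$ is thus isotopic to the extension by the identity of a diffeomorphism $\psi$ of $N$. There is no reason for a power of $\psi$ to be homotopic to the identity within $N$, so we correct it.

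The obstruction is the variation, an equivariant form of the invariant used in \cite{OP}. The universal cover $\widetilde N$ is the product of $I$ with the complement of $n$ open balls in $S^3$. It is homotopy equivalent to a wedge of $2$-spheres, and $H\coloneqq\oH_2(\widetilde N)=\pi_2(N)$ is generated by the boundaries $S_j$ of these balls, indexed by $j\in\bfZ/n$ compatibly with the deck transformations. In particular, the map $H\to\oH_2(\widetilde N,\partial\widetilde N)\cong H^*$ is zero, and so is the intersection form on $H$. As $\partial\widetilde N$ is connected, each $f\in\hAut_\partial(N)$ has a unique lift $\widetilde f$ that fixes $\partial\widetilde N$, and this lift is equivariant. Sending a relative cycle $x$ to the cycle $\widetilde f(x)-x$ defines an equivariant map $\var(f)\colon H^*\to H$. Since $H\to H^*$ vanishes, this gives a homomorphism
\[\var\colon\pi_0\hAut_\partial(N)\longrightarrow(H\otimes H)^{\bfZ/n}.\]
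If $f$ is a diffeomorphism, then $\widetilde f$ preserves intersection numbers of relative cycles $x,y$ with disjoint boundaries. This says that $\var(f)(x)\cdot y+\var(f)(y)\cdot x=0$, so $\var(f)$ is skew-symmetric. By averaging, the invariant skew-symmetric tensors are rationally spanned by
\[b_k\coloneqq\sum\nolimits_{j\in\bfZ/n}(S_j\otimes S_{j+k}-S_{j+k}\otimes S_j),\qquad k\in\bfZ/n.\]

These are realised by the \emph{barbell diffeomorphism} of Budney and Gabai \cite[Section 5]{BG}. This is a diffeomorphism of $\mathcal B=(S^2\times D^2)\natural(S^2\times D^2)$, the exterior of two parallel arcs in $D^4$, obtained by isotopy extension from swinging one arc around a meridian of the other. Its extension to $D^4$ is isotopic to the identity by construction. It changes the normal disc of either core sphere by a copy of the other core sphere, so its variation is $\pm(S\otimes S'-S'\otimes S)$, where $S$ and $S'$ are the two cores. Choose a slightly larger ball $D'\supset D^3$ in $L$, and join the spheres $\partial D'\times\{\frac13\}$ and $\partial D'\times\{\frac23\}$ by an arc outside $D'\times I$ that represents $k\in\pi_1(L)$. A regular neighbourhood of the two spheres and the arc is a copy of $\mathcal B$ in $N$, which gives a diffeomorphism $\beta_k$ of $N$. Summing over the $n$ lifts of $\mathcal B$ shows $\var(\beta_k)=\pm b_k$. Adding neighbourhoods of the balls $D'\times\{\frac13\}$ and $D'\times\{\frac23\}$ enlarges $\mathcal B$ to $D^4\subset L\times I$, so the extension of $\beta_k$ to $L\times I$ is isotopic to the identity.

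As $H\otimes H$ is torsion free, there are an $m>0$ and a product $\beta$ of powers of the $\beta_k$ with $\var(\psi^m\beta)=0$. The extension of $\psi^m\beta$ to $L\times I$ is isotopic to $\tau^{2m}$. The proof is thus complete once we know that \emph{the kernel of $\var$ is finite}: then $(\psi^m\beta)^l$ lies in $K(N)$ for some positive multiple $l$ of $n$.

To see this, note that $N$ has one handle of each of the indices $0$, $1$, $2$. Dually, it is built from a collar of $\partial N$ by attaching one handle of each of the indices $2$, $3$, $4$; call the stages $N_2\subset N_3\subset N$. If $\var(f)=0$, then the difference class of $f$ and $\id$ on the $2$-handle vanishes in $\pi_2(N)=H$, so after a homotopy $f$ is the identity on $N_2$. The difference cochain on $N_3$ is then a cocycle, and its class in
\[\oH^3(N,\partial N;\pi_3(N))\cong\oH_1(N;\pi_3(N))\cong\oH_1(\bfZ/n;\pi_3(N))\]
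determines $f|_{N_3}$ up to homotopy relative to $\partial N$. This group is finite, as $\pi_3(N)$ is finitely generated. So the stabiliser in $\ker(\var)$ of the homotopy class of the inclusion $N_3\subset N$ has finite index. It consists of the pinch maps
\[p_u\colon N\longrightarrow N\vee S^4\xrightarrow{\ \id\vee u\ }N,\qquad u\in\pi_4(N).\]
The disc that is pinched can be moved off a $2$-dimensional spine, so $p_u$ acts trivially on $\pi_4(N)$ and $u\mapsto[p_u]$ is a homomorphism. Moving the disc around a loop shows that this homomorphism is $\bfZ/n$-invariant. We may also place the disc in a tubular neighbourhood $S^2\times D^2\subset N$ of an embedded sphere representing $S_0$. Viewed as maps $D^2\to\Map(S^2,N)$, the restrictions of $p_u$ and $\id$ to this neighbourhood differ by the image of $u$ under
\[\pi_4(N)\cong\pi_2(\Map_*(S^2,N),S_0)\longrightarrow\pi_2(\Map(S^2,N),S_0).\]
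The connecting map of the evaluation fibration is, up to sign, the Whitehead product with $S_0$ \cite{Whitehead}. So $[p_u]$ is trivial for $u\in[S_0,\pi_3(N)]$, and by invariance for $u\in[S_j,\pi_3(N)]$ and all $j$. These products span $\pi_4(N)\otimes\bfQ$ because $\widetilde N$ is a wedge of $2$-spheres. As $\pi_4(N)$ is finitely generated, the pinch maps form a finite group, and hence $\ker(\var)$ is finite.

\medskip

\noindent\emph{Proof of \ref{fact:embed-lens}.} This is a variant of the fact that the spin of a lens space depends only on its fundamental group (cf.\ \cite{Pao}). The genus one Heegaard splitting of $L(d,q)$ exhibits $N(d,q)$ as the union of $U\cong S^1\times D^3$, whose core $\{w_2=0\}$ represents $1\in\bfZ/d$, and a $2$-handle attached along a framed circle $c\subset\partial U$ representing $d\in\pi_1(U)$. Choose a spin structure on $N(d,q)$. Embed $U$ in the interior of $S^1\times D^3$ as a tubular neighbourhood of a circle representing $n/d$, framed so that the embedding respects the spin structures. Push $c$ off $U$ to a circle $c'$, and frame $c'$ by the framing of $c$ and the outward normal of $U$. Surgery on $c'$ replaces a tubular neighbourhood by $D^2\times S^2$. The annulus swept out by the push, followed by a disc $D^2\times\{*\}$, is an embedded disc outside $U$ that bounds $c$ and induces the given framing. So the result of the surgery contains $N(d,q)$. The spin structure of $U$ extends over the $2$-handle, so that of the complement of $c'$ extends over $D^2\times\{*\}$, and thus over $D^2\times S^2$. We have therefore performed the spin surgery on a circle representing $n$, and the result is $Q_n$.

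\medskip

\noindent\emph{Proof of \ref{fact:span}.} Up to a positive factor, $(\iota_d)_*$ is extension by zero, and odd functions vanish on elements of order at most $2$. By induction over the divisors of $n$, it thus suffices to show for $d\ge3$ that the restrictions of the $u_{d,q}$ to $(\bfZ/d)^\times$ span the odd $i\bfR$-valued functions on this set. The odd function $i\cot(\pi k/d)$ has no zero there. Dividing by it, we are left to show that the matrix
\[\big(\sin^{-2}(\pi q^{-1}k/d)\big)_{q,k\in(\bfZ/d)^\times/\pm1}\]
is invertible, where $q^{-1}$ is the inverse modulo $d$. Its entries are positive, those on the diagonal equal $\sin^{-2}(\pi/d)>d^2/\pi^2>d^2/12$, and each row sum is at most $\frac12\sum_{k=1}^{d-1}\sin^{-2}(\pi k/d)=(d^2-1)/6$. So the matrix is strictly diagonally dominant, and hence invertible.

\medskip

\noindent\emph{Proof of \ref{fact:embed-Q}.} Represent $\gamma$ by an embedded circle, and extend this to a map from $P_m\coloneqq S^1\cup_mD^2$ to $Y$. There is a map $P_{2m}\to P_m$ that is the identity on $S^1$ and has degree $2$ on the $2$-cell, so it is zero on $\oH^2(-;\bfZ/2)$. The pullback of $TY$ to $P_{2m}$ therefore admits a spin structure. Embed $S^1\times D^3$ in $Y$ as a tubular neighbourhood of $\gamma$, framed so that its fixed spin structure agrees with this one along $S^1\subset P_{2m}$. Performing the surgery that defines $Q_{2m}$ inside $Y$ yields a manifold $Y'\supset Q_{2m}$. The $2$-cell of $P_{2m}$ provides a nullhomotopy in $Y$ of the surgery circle, over which the spin structure on the pullback of $TY$ extends. By general position, we can isotope the circle along this nullhomotopy into a $4$-ball. This carries its framing to the one that defines the spin surgery in the ball. Hence $Y'\cong Y\sharp(S^2\times S^2)$, compatibly with the identification of the fundamental groups.\qed

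\subsection*{Proof of Theorem \ref{thm:finite}}
For any $X$ and $G$ as in \eqref{equ:diagram}, surgery theory \cite[Chapter 10]{Wall} provides an exact sequence of groups
\begin{equation}\label{equ:surgery}
L_6^s(\bfZ[\pi_1(X)])\xrightarrow{\ \omega\ }S(X)\xrightarrow{\ \eta\ }[\Sigma(X/\partial X),\GO]_*.
\end{equation}
The first five homotopy groups of $\GO$ are $0,\bfZ/2,0,\bfZ,0$, so there is also an exact sequence
\begin{equation}\label{equ:normal}
\oH_1(X)\cong\oH^3(X,\partial X;\pi_4(\GO))\xrightarrow{\ \nu\ }[\Sigma(X/\partial X),\GO]_*\longrightarrow\oH^1(X,\partial X;\bfZ/2).
\end{equation}
By Rokhlin's theorem, $\pi_4(\GO)$ is generated by a normal map $\Kthree\to S^4$. So $\nu(\gamma)$ is represented, up to sign, by the normal map that replaces a tubular neighbourhood $S^1\times D^4\subset X\times I$ of a loop representing $\gamma$ by $S^1\times(\Kthree\setminus\inte(D^4))$. We add two facts to our list.
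\begin{enumerate}[resume*=facts]
\item\label{fact:L} \emph{Let $G=\pi_1(X)$ be finite. Then $L_6^s(\bfZ[G])$ is finitely generated and $\ker(\rho)\cap\ker(\eta)\subset S(X)$ is a finite $2$-group, which is trivial if $|G|$ is odd.} Indeed, Wall realisation of a form gives a bordism from $M$ to $M_h$ whose intersection form is the sum of that form and a zero form. So $\rho\circ\omega$ is, up to sign, the multisignature. The group $L_6^s(\bfZ[G])$ is finitely generated and the kernel of the multisignature is a finite $2$-group \cite[Theorems A and B]{HT}. If $|G|$ is odd, this kernel is the image of $L_6(\bfZ)\cong\bfZ/2$ (see \cite{Bak} or \cite[Section 10]{HT}). On this image $\omega$ is trivial, since it factors through the structure set of $D^5$ relative to its boundary.

\item\label{fact:K3} \emph{If $h\in S(X)$ satisfies $\eta(h)=\nu(\gamma)$ and $\rho(h)=0$, then $32\gamma$ maps to zero in $\oH_1(G)$.} To see this, represent $\gamma$ by a loop, let $n$ be the order of its image in $G$, and let $\alpha\colon\bfZ/n\to G$ be the resulting homomorphism. By the description of $\nu(\gamma)$, the manifold $M_h$ is bordant over $BG$ to $M\sqcup\pm(S^1\times\Kthree)$. Hence $\rho(S^1\times\Kthree)$ is a virtual character. Applying \ref{fact:signature} to $D^2\times\Kthree$ gives $\rho(S^1\times\Kthree)=\pm16\,\alpha_*v$, where $v(0)=0$ and $v(k)=\coth(\pi ik/n)$ otherwise. Equivalently,
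\[v(k)=\sum\nolimits_{m=1}^{n-1}\big(\tfrac{2m}n-1\big)e^{2\pi imk/n}\qquad\text{for all }k\in\bfZ/n.\]
Let $\chi\colon G\to S^1$ be a homomorphism with $\chi(\alpha(1))=e^{2\pi im/n}$ and $0<m<n$. By Frobenius reciprocity, the multiplicity of $\chi$ in $16\,\alpha_*v$ is $32m/n-16$, and this must be an integer. So $\chi(\alpha(1))^{32}=1$ for all $\chi$, as claimed.
\end{enumerate}

Now let $X$ be closed and $G=\pi_1(X)$ finite. The target of $\eta$ is finite by \eqref{equ:normal}, so $S(X)$ is finitely generated by \eqref{equ:surgery} and \ref{fact:L}. If $h\in S(X)$ has $\rho(h)=0$, then $\eta(h^2)$ lies in the image of $\nu$ by \eqref{equ:normal}, so $64\,\eta(h)=0$ by \ref{fact:K3}. Together with \ref{fact:L}, this shows that the kernel of $\rho\colon S(X)\to R^-(G)$ is a finite $2$-group. If $|G|$ is odd, then the target of $\eta$ has odd order by \eqref{equ:normal}, so $\eta(h)=0$ and the kernel is trivial by \ref{fact:L}. In view of \eqref{equ:diagram}, both conclusions pass to $\rho\colon K(X)\to R^-(G)$.

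The image $\rho(K(X))$ is finitely generated and consists of rational combinations of characters, so it is a lattice in its real span. It remains to see that this span is all of $R^-(G)$ for the manifolds in the statement. For $Y\sharp(S^2\times S^2)$ this was shown in the proof of Theorem \ref{thm:one}, taking one $\gamma_j$ for each pair $\{c,c^{-1}\}$ with $c\neq c^{-1}$. For $\Sigma_n$ it follows from \ref{fact:local} and \eqref{equ:Q-spans}, because there is an inclusion $Q_n\subset\Sigma_n$ that is an isomorphism on fundamental groups.\qed

\begin{nrem}
If one gives up the bound on $g$, the last proof reaches further groups. Let $Y$ be connected, compact, and oriented, and let $\gamma\in\oH_1(Y)$ be such that $\nu(\gamma)$ has trivial surgery obstruction. As in \cite{KK}, the stable $s$-cobordism theorem \cite{Quinn} yields, for some $X=Y\sharp^g(S^2\times S^2)$, an element of $S^\triv(X)$ with normal invariant $\nu(\gamma)$. Let $\varphi\in K(X)$ be its image.

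First, if $32\gamma\neq0$, then \ref{fact:K3} shows that $\rho(\varphi)\neq0$ for a suitable finite cyclic quotient $G$ of $\oH_1(Y)$. So $K(X)$ has an element of infinite order up to topological pseudoisotopy whenever $L_5^s(\bfZ[\pi_1(Y)])=0$ and $\oH_1(Y)[\frac12]\neq0$. This includes every $Y$ in \cite[Theorem A]{KK}, whether or not its fundamental group is finite.

Second, \emph{every finite group $G$ with $\oH_1(G)\neq0$, and so every nontrivial finite solvable group, is the fundamental group of a closed orientable smooth $4$-manifold with $K(X)\neq1$.} By Theorem \ref{thm:finite} we may assume $r(G)=0$, so that $\oH_1(G)$ has exponent $2$. Choose $x\in\oH^1(G;\bfZ/2)$ and $\gamma$ with $x(\gamma)\neq0$. Let $Y$ be the boundary of an oriented $5$-dimensional thickening of a presentation complex for $G$ with $w_2=x^2$; it has signature zero. The map $\pi_4(\GO)\to\pi_4(\mathrm G/\mathrm{Top})$ is multiplication by $2$, so $\nu(\gamma)$ is topologically trivial and has no surgery obstruction. We obtain $X$ and $\varphi$ as above.

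Suppose that $\varphi$ were smoothly pseudoisotopic to the identity. Then its mapping torus would be $S^1\times X$, so the bordism in \ref{fact:K3} for $M=S^1\times X$ would have three boundary components $S^1\times F$, with $F=X,X,\Kthree$. This bordism consists of a normal bordism and handles of index at least $4$, so it has $w_2=x^2$. It thus carries a $\mathrm{spin}^c$ structure whose determinant is the flat line bundle defined by $x$. Cap off each boundary component by $D^2\times F$. As $\oH^1(F;\bfZ)=0$, the $\mathrm{spin}^c$ structure extends over the caps, and the flat connection extends to one whose curvature is pulled back from $D^2$. For $F=\Kthree$ the holonomy around $S^1$ is $-1$, so $\int_{D^2}c_1\in\frac12+\bfZ$. The Dirac operator of the resulting closed $6$-manifold would then have index
\[\tfrac1{48}\int(c_1^3-p_1c_1)=\sum\nolimits_F\pm\tfrac1{16}\,\mathrm{sign}(F)\int_{D^2}c_1\ \in\ \tfrac12+\bfZ,\]
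which is impossible. Among the nontrivial finite groups, this note therefore leaves undecided only the perfect ones in which every element is conjugate to its inverse.
\end{nrem}

\begin{thebibliography}{OPRW25}

\bibitem[AS68]{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem[Bak78]{Bak} A.~Bak, \emph{The computation of even dimension surgery groups of odd torsion groups}, Comm. Algebra \textbf{6} (1978), 1393--1458.

\bibitem[Bau72]{Baumslag} G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem[BG19]{BG} R.~Budney and D.~Gabai, \emph{Knotted $3$-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Cha26]{Cha} J.~C. Cha, \emph{Topological mapping class groups of non-simply connected $4$-manifolds}, arXiv:2610.26400.

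\bibitem[CM11]{CM} D.~Crowley and T.~Macko, \emph{The additivity of the $\rho$-invariant and periodicity in topological surgery}, Algebr. Geom. Topol. \textbf{11} (2011), 1915--1959.

\bibitem[FQ90]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series, vol.~39, Princeton University Press, 1990.

\bibitem[Gal24]{Galvin} D.~Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of $4$-manifolds}, arXiv:2405.07928.

\bibitem[HJ83]{HJ} W.~C. Hsiang and B.~Jahren, \emph{A remark on the isotopy classes of diffeomorphisms of lens spaces}, Pacific J. Math. \textbf{109} (1983), 411--423.

\bibitem[HK04]{HK} I.~Hambleton and M.~Kreck, \emph{Homotopy self-equivalences of $4$-manifolds}, Math. Z. \textbf{248} (2004), 147--172.

\bibitem[HT00]{HT} I.~Hambleton and L.~R. Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Ann. of Math. Stud., vol.~145, Princeton University Press, 2000, pp.~225--274.

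\bibitem[KK24]{KK} M.~Krannich and A.~Kupers, \emph{A note on homotopy and pseudoisotopy of diffeomorphisms of $4$-manifolds}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024); arXiv:2402.16167.

\bibitem[KMT23]{KMT} H.~Konno, A.~Mallick, and M.~Taniguchi, \emph{Exotic Dehn twists on $4$-manifolds}, arXiv:2306.08607.

\bibitem[Kre79]{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math., vol.~763, Springer, 1979, pp.~643--663.

\bibitem[OP22]{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected $4$-manifolds with boundary}, arXiv:2207.05986.

\bibitem[OPRW25]{OPRW} P.~Orson, M.~Powell, and O.~Randal-Williams, \emph{Smoothing topological pseudo-isotopies of $4$-manifolds}, arXiv:2507.16984.

\bibitem[Pao77]{Pao} P.~S. Pao, \emph{The topological structure of $4$-manifolds with effective torus actions. I}, Trans. Amer. Math. Soc. \textbf{227} (1977), 279--317.

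\bibitem[Qui83]{Quinn} F.~Quinn, \emph{The stable topology of $4$-manifolds}, Topology Appl. \textbf{15} (1983), 71--77.

\bibitem[Wal99]{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second ed., Mathematical Surveys and Monographs, vol.~69, American Mathematical Society, 1999.

\bibitem[Whi46]{Whitehead} G.~W. Whitehead, \emph{On products in homotopy groups}, Ann. of Math. (2) \textbf{47} (1946), 460--475.

\end{thebibliography}

\end{document}
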